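# Stable ergodicity of Bonatti–Viana diffeomorphisms by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tahzibi proved that the Bonatti–Viana deformations of toral Anosov diffeomorphisms, which need not be partially hyperbolic, are stably ergodic when they preserve volume. He also proved that they have a unique physical measure when they are volume hyperbolic. We give one short, self-contained proof of both theorems. It uses no invariant manifolds, absolute continuity of holonomy, Lyapunov exponents or Gibbs states. In their place we compute the Jacobian of an explicit diffeomorphism of $\mathbb R^{2d}$ that joins two finite orbit segments into one.

## 1. Introduction

### The theorem

A continuous invariant splitting $E^{cs}\oplus E^{cu}$, with dimensions $s,u\ge1$ and $s+u=d$, is *dominated* if for some $C>0$ and $\kappa<1$,
$$\|Df^n|E^{cs}_x\|\,\|(Df^n|E^{cu}_x)^{-1}\|\le C\kappa^n\qquad\text{for all }x\text{ and }n\ge0. \tag{1}$$
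We say that $f$ *expands $cu$-volume at rate* $\tau>1$ if for some $n\ge1$,
$$|\det Df^n|E^{cu}_x|>\tau^n\qquad\text{for all }x. \tag{2}$$
This is one half of volume hyperbolicity, and it is automatic when $f$ preserves volume. Indeed, the Jacobians $J^{cs},J^{cu}$ of $Df^n$ on the two bundles then have product bounded below, while (1) gives $(J^{cs})^{1/s}\le C\kappa^n(J^{cu})^{1/u}$. So (2) holds whenever $1<\tau<\kappa^{-us/d}$.

Let $f_0$ be a linear Anosov diffeomorphism of $\mathbb T^d$ with splitting $E^s\oplus E^u$. As in [T], we also allow a nonlinear $f_0$ whose lifted stable and unstable leaves are global $C^1$ graphs over fixed subspaces. Let $V$ be a union of $q$ small open balls. Let $\mathcal V$ be the $C^1$-open class of diffeomorphisms $f$ with the following properties.

* $f$ has a dominated splitting whose bundles lie in thin cone fields around $E^s$ and $E^u$.
* Outside $V$, $f$ is $C^1$-close to $f_0$, and $\|Df|E^{cs}_x\|$ and $\|(Df|E^{cu}_x)^{-1}\|$ are less than $\sigma<1$.
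* On $V$, these two norms are less than $1+\delta$.

The *basin* of a measure $\mu$ is the set of $x$ for which $\frac1n\sum_{j<n}\delta_{f^jx}\to\mu$ weakly. The measure is *physical* (called SRB in [T]) if its basin has positive volume.

**Theorem A** ([T, Theorems 1 and 2] for $C^2$ maps). *Let $f\in\mathcal V$ be $C^{1+\alpha}$, with $\alpha>0$.*

1. *If $f$ preserves a volume form $\omega$, then $f$ is stably ergodic: every $\omega$-preserving $C^{1+\alpha}$ diffeomorphism sufficiently $C^1$-close to $f$ is ergodic.*
2. *If $f$ is volume hyperbolic, or merely satisfies (2), then it has a unique physical measure, whose basin has full volume.*

As in [T, §6], $\delta$ is chosen after $\sigma$ and the volume rate $\tau$ (called $\sigma_1$ there). Precisely, fix $f_0$, the Riemannian metric, $q$, $\sigma$ and $\tau$. Then the cone width, the radii of the balls, the distance from $f$ to $f_0$ outside $V$, and $\delta$ must lie below positive thresholds depending only on these data. Tahzibi also assumes invariance of the cones, norm bounds on all planes in the cones, and a fixed point of $f_0$ outside $V$. We do not use these assumptions.

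### Earlier proofs

The examples are due to Bonatti and Viana [BV]. Tahzibi's proof starts from the $cu$-Gibbs states of Alves, Bonatti and Viana [ABV]. It brings their basins together by the inclination lemma, constructs local stable manifolds, and proves that their holonomy is absolutely continuous.

The shortest later argument for stable ergodicity that I know is Obata's [O]. It treats conservative chain-hyperbolic diffeomorphisms, including the Bonatti–Viana example, and also gives the Bernoulli property. It rests on the ergodicity criterion of Rodriguez Hertz, Rodriguez Hertz, Tahzibi and Ures [HHTU], and hence on Pesin's stable manifold and absolute continuity theorems. Andersson's criteria [A] rest on the same two theorems. Climenhaga, Fisher and Thompson [CFT] characterize the SRB measure of the example on $\mathbb T^4$ as a unique equilibrium state, using a general theory of non-uniform specification.

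### What is new

The contribution is the proof. In the universal cover, an orbit segment is determined by its initial stable coordinate and its final unstable coordinate. Given two segments, keep the initial coordinate of the first and the final coordinate of the second. This defines a segment that follows one and then the other. If we also record the two discarded coordinates, the operation is a diffeomorphism, and its Jacobian is a ratio of three determinants.

This gives a specification property with a lower bound on volume (Proposition 4). Both parts of Theorem A follow from it in a few lines, so existence of the physical measure needs no separate theory.

Beyond basic measure theory, we use three facts:

* Birkhoff's ergodic theorem.
* Hadamard's theorem: a $C^1$ map $\mathbb R^d\to\mathbb R^d$ whose derivative has a uniformly bounded inverse is a diffeomorphism.
* Dominated splittings persist and vary continuously under $C^1$ perturbation. This is needed only for the word "stably".

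The preparatory lemmas use known ideas and are proved in full. The mixed coordinates are Shilnikov's cross coordinates (compare [PY]), and the Hölder estimate is classical (compare [BS]). Lemma 2 is a version of the itinerary count in [ABV, BV]. Contraction at large scales, as in Lemma 3, appears in [BF, CFT]. The record times of §4 are the hyperbolic times of Pliss and Alves, as used in [ABV]. Specification is due to Bowen [B].

## 2. The hypotheses we use

Let $M=\mathbb R^d/\Lambda$, where $\Lambda$ is a lattice with half-open fundamental parallelepiped $Q$. Write $\mathbb R^d=\mathbb R^u\times\mathbb R^s$, with projections $\pi_u,\pi_s$ and Euclidean norm $|\cdot|$. Let $m$ be Lebesgue measure, scaled so that $m(M)=1$.

The norms $\|\cdot\|$, balls, lengths and the distance $\rho$ refer to a Riemannian metric on $M$ and its lift. If $W\subset \mathbb R^d$ is the graph of a $\frac12$-Lipschitz $C^1$ map over $\mathbb R^u$ or $\mathbb R^s$, its intrinsic distance satisfies
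$$\rho\le\rho_W\le\ell\rho,$$
where $\ell$ depends only on the metric. To see this, lift a straight segment to $W$.

Let $f$ be a $C^{1+\alpha}$ diffeomorphism of $M$ with lift $F$. We write $x_j$ for the $j$-th iterate of $x$, in $M$ or in $\mathbb R^d$.

Fix $r>0$ and finitely many points of $M$ such that the open balls of radius $2r$ about all their lifts are disjoint. Call these balls *inner cells*, and let $U$ be their union. Let $B$ be the union of the concentric open balls of radius $r$. We use the same letters for the projections of $U$ and $B$ to $M$. The sets $(Q+v)\setminus U$, for $v\in\Lambda$, are the *outer cells*. Together the cells partition $\mathbb R^d$.

Assume the following.

**(H1)** $f$ has a dominated splitting. Each $E^{cu}_x$ is the graph of a linear map $\mathbb R^u\to\mathbb R^s$, and each $E^{cs}_x$ is the graph of a linear map $\mathbb R^s\to\mathbb R^u$, of Euclidean norm less than $\frac12$.

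**(H2)** $f$ expands $cu$-volume at rate $\tau>1$.

**(H3)** $\|Df|E^{cs}_x\|$ and $\|Df^{-1}|E^{cu}_x\|$ are less than $1+\delta$ for all $x$, and less than $\sigma<1$ for $x\notin B$.

**(H4)** The $F$-image of any cell meets at most $p$ cells. The image of an inner cell meets at most one inner cell.

Choose $t\in(0,1)$ with $1+pt<\tau$. Then choose $\varepsilon>0$ and define $\beta\in(0,1)$ so that
$$(1+pt)\,t^{-4\varepsilon}<\tau,\qquad \beta=1-\frac{1-\sigma}{1+2\ell}. \tag{3}$$
Our only requirement on $\delta>0$ is
$$\lambda:=(1+\delta)\beta^{\varepsilon}<1. \tag{4}$$

**Theorem B.** *Under (H1)–(H4) and (4), $f$ has an invariant probability measure whose basin has full Lebesgue measure.*

We prove this in §§3–5 and deduce Theorem A in §6. In §§3–5, the letters $c,C$ denote positive constants that may depend on $f$, but not on points or times.

## 3. Three estimates

The plane $\mathbb R^u$ is uniformly transverse to $E^{cs}$. So by (1), the planes $E_n(x)=DF^n(x_{-n})\,\mathbb R^u$ satisfy
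$$\operatorname{dist}(E_n(x),E^{cu}_x)\le C\kappa^n. \tag{5}$$
Likewise $DF^{-n}(x_n)\,\mathbb R^s\to E^{cs}_x$ uniformly. By compactness, we can fix $n_0\ge1$ such that for all $n\ge n_0$ these planes satisfy the bounds in (H1) and (H3).

For $n\ge n_0$, call $F^n(x+\mathbb R^u)$ a *$cu$-sheet* and $F^{-n}(x+\mathbb R^s)$ a *$cs$-sheet*. Put
$$\Phi_n(x)=(\pi_ux_n,\ \pi_sx),\qquad J_n=|\det D\Phi_n|,\qquad \psi(x)=\log|\det Df|E^{cu}_x|.$$

**Lemma 1 (coordinates).** *Let $n\ge n_0$.*

(a) *$\Phi_n$ is a diffeomorphism of $\mathbb R^d$. Every $cu$-sheet is a $\frac12$-Lipschitz graph over $\mathbb R^u$, and every $cs$-sheet is one over $\mathbb R^s$.*

(b) *$\bigl|\log J_n(x)-\sum_{j<n}\psi(x_j)\bigr|\le C$. In particular, $J_n\ge c\tau^n$.*

(c) *$\psi$ is Hölder continuous.*

*Proof.* (a) The matrix $D\Phi_n$ is block triangular, with determinant $\det(\pi_uDF^n|\mathbb R^u)\neq0$. It is continuous and $\Lambda$-periodic, so Hadamard's theorem applies. Fixing $\pi_sx$, we see that $\pi_u$ maps each $cu$-sheet diffeomorphically onto $\mathbb R^u$. The tangent planes of the sheet have slope less than $\frac12$, which gives the Lipschitz bound. For $cs$-sheets, argue with $F^{-1}$.

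(b) Let $P$ be the projection onto $E^{cu}$ along $E^{cs}$, and let $E=DF^n(x)\,\mathbb R^u$. Since $P$ commutes with $DF^n$,
$$\pi_uDF^n|\mathbb R^u=(\pi_u|E)\,(P|E)^{-1}\,(DF^n|E^{cu}_x)\,(P|\mathbb R^u).$$
By the slope bounds, every factor except $DF^n|E^{cu}_x$ has Jacobian bounded away from $0$ and $\infty$. This gives the first claim, and (H2) gives the second.

(c) The maps $F^{\pm1}$ are Lipschitz and $DF$ is $\alpha$-Hölder. By the chain rule there is $b>1$ such that $\operatorname{dist}(E_n(x),E_n(y))\le b^n|x-y|^\alpha$ for all $n\ge 1$. With (5), this gives
$$\operatorname{dist}(E^{cu}_x,E^{cu}_y)\le 2C\kappa^n+b^n|x-y|^\alpha .$$
For $x$ near $y$, choose $n$ with $b^n$ comparable to $|x-y|^{-\alpha/2}$. Both terms are then bounded by a constant times a positive power of $|x-y|$. So $E^{cu}$ is Hölder, and hence so is $\psi$. ∎

Let $N_n(x)=\#\{1\le j\le n: x_j\notin U\}$.

**Lemma 2 (frequency).** *For almost every $x$, we have $N_n(x)>2\varepsilon n$ for all large $n$.*

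*Proof.* Fix a cell $A_0$. An *itinerary* is a sequence of cells $A_0,\dots,A_n$ such that $F(A_{j-1})$ meets $A_j$ for each $j$. Give a step weight $1$ if both its cells are inner, and weight $t$ otherwise. The weight of an itinerary is the product over its steps. By (H4), the total weight of all itineraries is at most $(1+pt)^n$.

If at most $2\varepsilon n$ of $A_1,\dots,A_n$ are outer, the weight is at least $t^{4\varepsilon n+1}$. So there are at most $(1+pt)^nt^{-4\varepsilon n-1}$ such itineraries.

The map $\Phi_n$ sends the points following a given itinerary into $\pi_uA_n\times\pi_sA_0$, a set of bounded volume. By Lemma 1, these points have measure at most $C\tau^{-n}$. Hence (3) shows that $m\{x\in A_0:N_n(x)\le2\varepsilon n\}$ decays exponentially. Apply the Borel–Cantelli lemma. ∎

The next lemma does not require the two points to be close.

**Lemma 3 (contraction).** *Let $n\ge n_0$, $0\le j\le n$ and $x,z\in\mathbb R^d$.*

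(a) *If $\pi_sx=\pi_sz$, then $\rho(x_j,z_j)\le C(1+\delta)^{n-j}\beta^{N_n(x)-N_j(x)}\rho(x_n,z_n)$.*

(b) *If $\pi_ux_n=\pi_uz_n$, then $\rho(x_j,z_j)\le C(1+\delta)^{j}\beta^{N_j(x)}\rho(x,z)$.*

*Proof.* Let $\gamma$ be a shortest path between two points of a $cu$-sheet. By (H3), applying $F^{-1}$ multiplies its length by at most $1+\delta$. We claim that the factor is at most $(1+\delta)\beta$ if $\gamma$ starts outside $U$.

Suppose $\gamma$ meets one of the balls of radius $r$ that make up $B$. Its length inside that ball is at most $2\ell r$, since its subpaths are also shortest. To reach the ball, it must travel at least $r$ within the surrounding annulus of radii $r$ and $2r$. These annuli are disjoint from each other and from $B$. So at least a fraction $\theta=1/(1+2\ell)$ of the length of $\gamma$ lies outside $B$. The factor is therefore at most
$$\theta\sigma+(1-\theta)(1+\delta)\le(1+\delta)\beta,$$
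as claimed.

Apply this to a shortest path from $x_i$ to $z_i$ in $F^i(x+\mathbb R^u)$, for $i=n,n-1,\dots,j+1$. Multiplying the bounds on intrinsic distances, and using $\rho\le\rho_W\le\ell\rho$ at the two ends, gives (a) for $j\ge n_0$. The remaining steps, at most $n_0$ of them, change only the constant.

For (b), use $F$ and the $cs$-sheets $F^{i-n}(x_n+\mathbb R^s)$ in the same way. The visits are then counted at times $0,\dots,j-1$, and this count differs from $N_j(x)$ by at most one. ∎

## 4. Splicing two orbit segments

Define
$$G_n=\{x\in M: N_n(x)-N_j(x)\ge\varepsilon(n-j)\ \text{ for }0\le j\le n\},$$
$$R_L=\{y\in M: N_j(y)\ge\varepsilon j-L\ \text{ for all }j\ge0\}.$$
These sets are closed, because $U$ is open. By Lemma 2, $\bigcup_{L\in\mathbb N}R_L$ has full measure.

A point $x$ lies in $G_n$ exactly when the sequence $N_j(x)-\varepsilon j$ equals its running maximum at $j=n$. This maximum starts at $0$, increases only at such times, and increases by at most $1$ each time. By Lemma 2, almost every $x$ therefore lies in at least $\varepsilon T$ of the sets $G_1,\dots,G_T$, for all large $T$. Fatou's lemma gives, for every Borel set $X$,
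$$\liminf_{T\to\infty}\frac1T\sum_{n=1}^T m(X\cap G_n)\ge\varepsilon\, m(X). \tag{6}$$

**Proposition 4 (splicing).** *For each $L$ there are $c,D>0$ with the following property. Let $n,k\ge n_0$, and let $X\subset G_n$ and $Y\subset R_L$ be compact. Let $Z$ be the set of $z\in M$ such that, for some $x\in X$ and $y\in Y$,*
$$\rho(z_j,x_j)\le D\lambda^{n-j}\quad(0\le j\le n),\qquad \rho(z_{n+j},y_j)\le D\lambda^j\quad(0\le j\le k). \tag{7}$$
*Then $m(Z)\ge c\,m(X)\,m(Y)$.*

*Proof.* Constants in this proof may depend on $L$. Define $\Theta(x,y)=(z,w)$ on $\mathbb R^d\times\mathbb R^d$ by
$$\Phi_{n+k}(z)=(\pi_uy_k,\ \pi_sx),\qquad w=(\pi_ux_n,\ \pi_sy).$$
This map is $\Phi_n\times\Phi_k$, followed by a permutation of coordinates, followed by $\Phi_{n+k}^{-1}\times\mathrm{id}$. So it is a diffeomorphism, and
$$|\det D\Theta(x,y)|=\frac{J_n(x)\,J_k(y)}{J_{n+k}(z)}. \tag{8}$$

Let $\tilde X$ be the set of lifts $x$ of points of $X$ with $x_n\in\overline Q$. Let $\tilde Y$ be the set of lifts in $\overline Q$ of points of $Y$. These compact sets have measures $m(X)$ and $m(Y)$, because $F^{-n}Q$ and $Q$ are fundamental domains. Take $(x,y)\in\tilde X\times\tilde Y$.

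*Shadowing.* The point $z_n$ lies on a $cu$-sheet with $x_n$ and on a $cs$-sheet with $y$. Thus
$$|\pi_s(z_n-x_n)|\le\tfrac12|\pi_u(z_n-x_n)|,\qquad |\pi_u(z_n-y)|\le\tfrac12|\pi_s(z_n-y)|.$$
Since $|x_n-y|\le\operatorname{diam}Q$, these inequalities give $|\pi_u(z_n-x_n)|\le2\operatorname{diam}Q$. So $z_n$ lies in a fixed bounded set.

Apply Lemma 3(a) to $x,z$ for $n$ steps, and Lemma 3(b) to $y,z_n$ for $k$ steps. By the definitions of $G_n$, $R_L$ and $\lambda$, we obtain (7), with $D$ independent of $n,k,x,y$.

*The Jacobian.* By (8) and Lemma 1(b),
$$\bigl|\log|\det D\Theta(x,y)|\bigr|\le C+\sum_{j<n}|\psi(x_j)-\psi(z_j)|+\sum_{j<k}|\psi(y_j)-\psi(z_{n+j})|.$$
By (7) and Lemma 1(c), both sums are bounded by a fixed geometric series. Hence $\Theta(\tilde X\times\tilde Y)$ has measure at least $c\,m(X)m(Y)$.

*Projection.* Let $\tilde Z$ be the compact set of all points $z$ so obtained. Since $w$ lies in the bounded set $\pi_u\overline Q\times\pi_s\overline Q$, we get $m(\tilde Z)\ge c\,m(X)m(Y)$. Since $F^n\tilde Z$ lies in a fixed bounded set, each point of $M$ has at most $C$ lifts in $\tilde Z$. The projection of $\tilde Z$ is contained in $Z$, so $m(Z)\ge m(\tilde Z)/C$. ∎

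Call $v,y\in M$ *asymptotic* if $\rho(v_j,y_j)\to0$ as $j\to+\infty$.

**Corollary 5.** *Let $X,Y\subset M$ be Borel sets of positive measure. There is a compact set $K$, each point of which is asymptotic to a point of $Y$, such that*
$$\liminf_{T\to\infty}\frac1T\sum_{n=1}^T m(X\cap f^{-n}K)>0.$$

*Proof.* Passing to subsets of positive measure, we may assume that $X$ and $Y$ are compact and that $Y\subset R_L$ for some $L$. Take $c,D$ from Proposition 4, and set
$$K_k=\{v\in M:\text{ some }y\in Y\text{ has }\rho(v_j,y_j)\le D\lambda^j\text{ for }0\le j\le k\}.$$
These compact sets decrease to a compact set $K$. For $v\in K$, compactness of $Y$ provides a single $y$ that works for all $j$. Then $v$ is asymptotic to $y$.

Let $X^n$ be the closed $D\lambda^n$-neighbourhood of $X$. For $n,k\ge n_0$, Proposition 4 applied to $X\cap G_n$ and $Y$ gives
$$m(X^n\cap f^{-n}K_k)\ge c\,m(X\cap G_n)\,m(Y).$$
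Letting $k\to\infty$, we find
$$m(X\cap f^{-n}K)\ge c\,m(X\cap G_n)\,m(Y)-m(X^n\setminus X).$$
The last term tends to $0$ because $X$ is compact. Average over $n$ and use (6). ∎

## 5. Proof of Theorem B

Write $\mu_x=\lim_n\frac1n\sum_{j<n}\delta_{x_j}$ when this weak limit exists. Its existence and its value are unchanged if $x$ is replaced by an iterate or by an asymptotic point.

*The limit exists almost everywhere.* Let $Y$ be the Borel set where it does not exist, and suppose $m(Y)>0$. Apply Corollary 5 with $X=M$. The resulting set $K$ is contained in $Y$.

Let $\nu$ be a weak accumulation point of $\frac1T\sum_{n=1}^Tf^n_*m$. Then $\nu$ is invariant, and $\nu(K)>0$ because $K$ is closed. But Birkhoff's theorem, applied to a countable dense set of continuous functions, gives $\nu(Y)=0$. This is a contradiction.

*The limit is constant almost everywhere.* Otherwise there are a continuous function $\varphi$ and a number $a$ such that both
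$$X=\Bigl\{x:\int\varphi\,d\mu_x<a\Bigr\}\qquad\text{and}\qquad Y=\Bigl\{x:\int\varphi\,d\mu_x>a\Bigr\}$$
have positive measure. The set $K$ of Corollary 5 is again contained in $Y$. So $X\cap f^{-n}K$ is empty for every $n$, contradicting the corollary.

The almost sure value of $\mu_x$ is an invariant probability measure whose basin has full measure. ∎

## 6. Proof of Theorem A

In both parts, (H2) holds by §1. It remains to check (H1), (H3) and (H4) for $f\in\mathcal V$.

**Coordinates.** If $f_0$ is linear, choose linear coordinates in which $E^u=\mathbb R^u$ and $E^s=\mathbb R^s$. Thin cones then give (H1).

For nonlinear $f_0$ with lift $F_0$, the graph assumption provides linear maps $\Pi_u:\mathbb R^d\to\mathbb R^u$ and $\Pi_s:\mathbb R^d\to\mathbb R^s$ that are invertible on every $E^u_x$ and every $E^s_x$, respectively. Put
$$\Psi=(\Pi_uF_0^n,\ \Pi_sF_0^{-n}).$$
For a fixed large $n$, hyperbolicity shows that $D\Psi$ maps $E^u$ and $E^s$ isomorphically to planes of slope less than $\frac14$ over $\mathbb R^u$ and $\mathbb R^s$. So $D\Psi$ is invertible and periodic, and $\Psi$ is a diffeomorphism by Hadamard's theorem.

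The map $\Psi$ is a linear map plus a periodic map. Its linear part is invertible because $\Psi$ is proper. Hence $\Psi$ descends to a diffeomorphism between tori. Conjugate by a smooth $C^1$-approximation of this diffeomorphism, and transport the metric. Thin cones again give (H1).

**Closeness to $f_0$.** Let $\eta$ be a small upper bound for the radii of the balls of $V$ and for the distance from $f$ to $f_0$ outside $V$. Constants now depend only on $f_0$, the metric and $q$.

The homeomorphism $g=f_0^{-1}f$ moves points outside $V$ by $O(\eta)$. If $V'$ is a component of $V$, then $V'\cup g(\partial V')$ lies in a ball $\Delta$ of radius $O(\eta)$. The connected set $M\setminus\Delta$ misses the boundary of $g(V')$. It also contains a point outside $g(V')$, namely the image of any point far from $V$. Therefore $g(V')\subset\Delta$.

It follows that, for a constant $C_1$ and a suitable lift, $\rho(F,F_0)<C_1\eta$ everywhere. After increasing $C_1$, every point of $V\cup f(V)$ is at distance less than $C_1\eta$ from the set $S$ consisting of the $q$ centres and their $f_0$-images.

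**Cells.** Let $a$ be a Lipschitz constant of $F_0$, and let $b=4a+5$. There are at most $2q^2$ distances between distinct points of $S$. Consider the disjoint intervals
$$(r/2,\ br],\qquad r=2C_1\eta\,(2b)^i,\qquad i=0,\dots,2q^2.$$
One of them contains none of these distances. Fix the corresponding $r$, which is $O(\eta)$.

As centres for $B$ and $U$, take a maximal subset of $S$ whose points are more than $r/2$ apart. Then $B\supset V\cup f(V)$, which gives (H3). The centres are in fact more than $br$ apart. For small $\eta$, so are all their lifts.

Distinct inner cells are therefore more than $(b-4)r$ apart. The image of an inner cell has diameter at most $4ar+2C_1\eta\le(b-4)r$, so it meets at most one inner cell. All cells and their images have bounded diameter, and there are at most $2q+1$ cells modulo $\Lambda$. Thus (H4) holds with $p$ independent of $\eta$, $\delta$ and $f$.

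**Conclusion.** Choose $\delta$ small enough for (4). Theorem B gives a measure $\mu$ whose basin has full volume. Distinct measures have disjoint basins, so $\mu$ is the only physical measure. This proves part 2.

If $f$ preserves $\omega$, the Birkhoff averages of every continuous function converge to a constant $\omega$-almost everywhere. Hence $\omega$ is ergodic. The conditions defining $\mathcal V$ and condition (2) are $C^1$-open. The same conclusion therefore holds for every nearby $\omega$-preserving $C^{1+\alpha}$ diffeomorphism. This proves part 1. ∎
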